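\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\res}{\restriction}

\begin{document}

\title{Non-specializable trees without ascending paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification:}
Primary 03E35; Secondary 03E05, 03E40.}

\thanks{\emph{Key words and phrases.} Aronszajn tree, special tree,
ascending path, side conditions.}

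\begin{abstract}
We prove that it is consistent that there is an $\omega_2$-Aronszajn tree
which has no ascending path of countable width, but which is not special in
any outer model with the same $\omega_1$ and $\omega_2$.
This answers a question of L\"ucke \cite{lucke} in the negative.
No large cardinals are used, such a tree can coexist with Martin's axiom,
and the construction works at the double successor of any infinite
regular cardinal.
\end{abstract}

\maketitle

A tree of height $\omega_1$ with no cofinal branch can always be made special
by a c.c.c.\ forcing, by a theorem of Baumgartner, Malitz, and Reinhardt
\cite{BMR}.
For taller trees, branches are not the only obstacle.
An $\omega_2$-Aronszajn tree may carry an ascent path in the sense of Laver
(see \cite{SS}), and then it remains non-special as long as $\omega_1$ and
$\omega_2$ are preserved.
We will be concerned with the problem of which trees are
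\emph{specializable}, that is, special in some outer model with the
same cofinalities.

L\"ucke \cite{lucke} isolated the weaker notion of an ascending path and used
it to solve this problem under a cardinal arithmetic assumption.
He proved that if $\kappa$ is uncountable and $\kappa^{<\kappa} = \kappa$,
then a tree of height $\kappa^+$ is specializable iff it has no ascending
path of width less than $\kappa$.
He asked whether this characterization holds for every regular uncountable
$\kappa$, with no assumption on $\kappa^{<\kappa}$.
The question is restated by Mohammadpour \cite{moh}, who obtained a positive
result in the absence of CH: under PFA, every tree of height $\omega_2$
without a cofinal branch is made special by a proper forcing
which preserves $\omega_2$.

We show that the answer to L\"ucke's question is no.
For any infinite regular $\mu$ and $\kappa = \mu^+$, we force a
$\kappa^+$-Aronszajn tree which has no ascending path of width $\mu$ and is
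not special in any outer model in which $\mu$, $\kappa$, and $\kappa^+$ are
regular.
Since GCH gives a positive answer, the characterization is independent
of ZFC.
It also follows that PFA cannot be weakened to Martin's axiom in
Mohammadpour's theorem, even for trees without ascending paths.

The new obstacle to specialization is a sequence of sets $A_\delta$ of at most
$\mu$ nodes such that every stationary set, in any of these outer models,
contains $\alpha < \delta$ for which some node of $A_\alpha$ is below some node
of $A_\delta$.
This property is protected by a family of subsets of $\kappa$ with small
intersections, which is added together with the tree.
The forcing uses models as side conditions in the manner of Todor\v{c}evi\'c
\cite{todorcevic}, and interval promises as in Baumgartner's club forcing
\cite{baumgartner}.
Generic families of clubs with small intersections go back to Abraham and
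Shelah \cite{AS}; see also Asper\'o \cite{aspero}.
The use of a square sequence to control intersections of models is due to
Mitchell \cite{mitchell}, and has been abstracted by Jakob and Krueger
\cite{JK}.
We prove what we need of these methods from scratch.

\bigskip

Section 1 reviews special trees and ascending paths.
Section 2 describes the nodes of the tree and the models used as side
conditions.
Section 3 defines the forcing poset and proves the density lemmas.
Section 4 shows that cofinalities are preserved.
Section 5 proves that the generic tree has no ascending path.
Section 6 proves that it cannot be specialized.

\section{Background}

We assume familiarity with forcing and elementary substructures.
Throughout the paper $\mu$ is an infinite regular cardinal,
$\kappa = \mu^+$, $\lambda = \kappa^+$, and
$$
S = \{ \delta < \lambda : \cf(\delta) = \kappa \}.
$$
The main case is $\mu = \omega$, in which our conditions are finite and our
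models are countable.

A \emph{tree} is a strict partial order in which the predecessors of each
element are well ordered.
We do not require a unique root or unique limits.
A \emph{$\lambda$-Aronszajn tree} is a tree of height $\lambda$ with levels of
size at most $\kappa$ and no cofinal branch.
A tree $T$ of height $\lambda$ is \emph{special} if there is a function
$f : T \to \kappa$ which is injective on chains.
For $A, B \subseteq T$, we say that $A$ is \emph{connected to} $B$ if some
member of $A$ is below some member of $B$.

\begin{definition}
An \emph{ascending path of width $\mu$} through a tree $T$ of height $\lambda$
is a sequence $\langle B_\gamma : \gamma < \lambda \rangle$ such that each
$B_\gamma$ is a subset of level $\gamma$ of $T$ of size at most $\mu$, and
$B_\gamma$ is connected to $B_{\gamma'}$ whenever $\gamma < \gamma'$.
\end{definition}

This includes ascending paths of every smaller width, and in particular
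cofinal branches.
The next lemma is the usual argument that a special tree has no such path.
We will use its full conclusion.

\begin{lemma}\label{special}
Let $T$ be a special tree of height $\lambda$, and let
$\langle A_\delta : \delta \in S \rangle$ be pairwise disjoint subsets of $T$,
each of size at most $\mu$.
Then there is a stationary set $X \subseteq S$ such that $A_\alpha$ is not
connected to $A_\delta$ for any $\alpha < \delta$ in $X$.
\end{lemma}

\begin{proof}
Let $f : T \to \kappa$ be injective on chains.
Fix $\xi < \kappa$ and a stationary set $X_0 \subseteq S$ such that
$f[A_\delta] \subseteq \xi$ for all $\delta \in X_0$.
A node has at most $\mu$ predecessors in $f^{-1}[\xi]$.
So for each $\delta \in X_0$, the set of $\alpha \in X_0 \cap \delta$ such that
$A_\alpha$ is connected to $A_\delta$ has size at most $\mu$, and is therefore
bounded below $\delta$.
By Fodor's lemma, a single bound works on a stationary set.
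Let $X$ be the part of this set above the bound.
\end{proof}

Recall that $\square_\kappa$ asserts the existence of a sequence
$\langle c_\gamma : \gamma < \lambda, \ \gamma \text{ limit} \rangle$ such that
$c_\gamma$ is a club subset of $\gamma$ of order type at most $\kappa$, and
$c_\gamma = c_\beta \cap \gamma$ whenever $\gamma < \beta$ is a limit point of
$c_\beta$.
Note that $\ot(c_\gamma) = \kappa$ iff $\cf(\gamma) = \kappa$.

\section{Nodes and models}

From now on assume that the ground model $V$ satisfies
$$
\mu^{<\mu} = \mu, \qquad 2^\mu = \kappa, \qquad \square_\kappa.
$$
In particular, $\kappa^\mu = \kappa$.
Fix a $\square_\kappa$-sequence $\vec c$.

Fix $\epsilon : \lambda \to 2$ which takes each value on a stationary subset
of $S$.
For $\kappa \le \beta < \lambda$, fix a function $e_\beta : \kappa \to \beta$
which takes every value in $\beta$ unboundedly often and satisfies
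$$
e_\beta(\iota) = \epsilon(\beta) \ \text{ for all even } \iota < \kappa.
$$
For distinct $\delta$ and $\delta'$ in $S$, let $\Delta(\delta,\delta')$ be the
least ordinal at which $e_\delta$ and $e_{\delta'}$ differ.

\begin{definition}
For $\kappa \le \beta < \lambda$, let
$T_\beta = \{ \beta \} \times {}^{<\kappa}\beta$, and let $T$ be the union of
these sets.
Members of $T$ are called \emph{nodes}.
For a node $x = (\beta,s)$, define its \emph{rank} $\rk(x) = \beta$,
its \emph{length} $\lh(x) = \dom(s)$, and
$$
\sigma_x = s \cup (e_\beta \res (\kappa \setminus \dom(s))).
$$
\end{definition}

Each $T_\beta$ has size $\kappa$, and $\sigma_x$ maps $\kappa$ onto $\rk(x)$.
The set $T$ will be the underlying set of the generic tree.

Let $\mathfrak A$ be the structure $(H(\lambda),\in,\lhd,\vec c,\vec e\,)$,
where $\lhd$ is a well-ordering of $H(\lambda)$.
If $M \prec \mathfrak A$ has size $\mu$ and $\mu \subseteq M$, then
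$M \cap \kappa$ is an ordinal, which we call the \emph{height} of $M$ and
denote by $\h(M)$.

\begin{definition}
Let $\M$ be the set of all $M \prec \mathfrak A$ such that:
\begin{enumerate}
\item $|M| = \mu$, $\mu \subseteq M$, and ${}^{<\mu}M \subseteq M$;
\item if $\gamma \notin M$ is a limit point of $M \cap \lambda$, then
$c_\gamma \subseteq M$ and $\ot(c_\gamma) = \h(M)$.
\end{enumerate}
\end{definition}

Let $M \in \M$.
Then $\h(M)$ has cofinality $\mu$, and every member of $M$ of size at most
$\mu$ is a subset of $M$.
If $h \in M$ maps $\kappa$ onto a set $a$, then $M \cap a = h[\h(M)]$.
In particular, $M \cap \beta = e_\beta[\h(M)]$ for
$\beta \in M \cap [\kappa,\lambda)$.
For any node $x \in M$, we have $\lh(x) < \h(M)$ and
$M \cap \rk(x) = \sigma_x[\h(M)]$.
Considering $\lhd$-least surjections gives the following fact.

\begin{lemma}\label{below}
Suppose that $M, N \in \M$, $\h(M) \le \h(N)$, and
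$\beta \in M \cap N \cap \lambda$.
Then $M \cap \beta \subseteq N$, and every node in $M$ of rank at most $\beta$
is in $N$.
\end{lemma}

\begin{lemma}\label{many}
Let $\chi$ be a sufficiently large regular cardinal and $a \in H(\chi)$.
Then there is $Q^* \prec H(\chi)$ such that $a \in Q^*$,
${}^{<\mu}Q^* \subseteq Q^*$, and $Q^* \cap H(\lambda) \in \M$.
\end{lemma}

\begin{proof}
Fix $K \prec H(\chi)$ of size $\kappa$ such that $\kappa \subseteq K$,
${}^{\mu}K \subseteq K$, and $a, \mathfrak A \in K$.
Then $\delta := K \cap \lambda$ is in $S$.
Fix $N \prec H(\chi)$ of size $\mu$ such that $\mu \subseteq N$,
${}^{<\mu}N \subseteq N$, and $a, \mathfrak A, K \in N$.
Let $Q^* := N \cap K$.
Only Definition 2.2(2) needs checking.

Let $\gamma \notin Q^*$ be a limit point of
$Q^* \cap \lambda = N \cap \delta$.
Then $\gamma < \delta$, so $\gamma \notin N$, and
$\beta := \min(N \setminus \gamma)$ has cofinality $\kappa$.
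The set $N \cap c_\beta$ consists of the first $N \cap \kappa$ members of
$c_\beta$, and it is cofinal in $\gamma$.
Hence $c_\gamma = c_\beta \cap \gamma = N \cap c_\beta$, which is as required.
\end{proof}

\begin{lemma}\label{trace}
If $M, N \in \M$ and $\h(M) < \h(N)$, then
$M \cap N \cap (\lambda \cup T) \in N$.
\end{lemma}

\begin{proof}
Let $\gamma := \sup(M \cap N \cap \lambda)$.
Then $\gamma > \kappa$, $\gamma$ is a limit point of both models, and
$\gamma \notin M \cap N$.
If $\gamma \notin M$, then $\ot(c_\gamma) = \h(M)$.
If $\gamma \in M$, then $\ot(c_\gamma) < \h(M)$, since $\cf(\gamma) \le \mu$.
In either case $\ot(c_\gamma) \ne \h(N)$, so $\gamma \in N$.
Hence $\gamma \notin M$ and $c_\gamma \subseteq M$.
It follows that
$$
M \cap \gamma =
\bigcup \{ e_\beta[\h(M)] : \beta \in c_\gamma \setminus \kappa \}.
$$
This set is definable from $\gamma$ and $\h(M)$ and has size $\mu$.
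So it is a member and a subset of $N$, and it equals $M \cap N \cap \lambda$.
Finally, $M \cap N \cap T$ is the union of the sets $h_\beta[\h(M)]$ for
$\beta \in M \cap [\kappa,\gamma)$, where $h_\beta$ is the $\lhd$-least
surjection of $\kappa$ onto $T_\beta$.
So it is also in $N$.
\end{proof}

\section{The forcing poset}

\begin{definition}\label{poset}
Let $\p$ consist of all quadruples $p = (F_p,<_p,\N_p,g_p)$ satisfying:
\begin{enumerate}
\item $F_p \subseteq T$ has size less than $\mu$, and $<_p$ is a tree ordering
of $F_p$ such that $y <_p x$ implies $\rk(y) < \rk(x)$;
\item $\N_p \subseteq \M$ has size less than $\mu$;
\item if $M \in \N_p$, $y \in F_p$, and there is $x \in F_p \cap M$ with
$y \le_p x$, then there is a $<_p$-least such $x$, denoted by $y^M$, and
$$
\sigma_y \res \h(M) = \sigma_{y^M} \res \h(M);
$$
\item $g_p$ is a function whose domain is a subset of $S$ of size less than
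$\mu$, and each $g_p(\delta)$ is a set of fewer than $\mu$ intervals $(a,b]$,
where $a < b < \kappa$, all disjoint from $C^p_\delta$.
\end{enumerate}
Here, for any $\delta < \lambda$,
$$
C^p_\delta := \{ \h(M) : M \in \N_p, \ \delta \in M \}.
$$
Let $q \le p$ if $F_p \subseteq F_q$, ${<_p} \subseteq {<_q}$,
$\N_p \subseteq \N_q$, $\dom(g_p) \subseteq \dom(g_q)$,
$g_p(\delta) \subseteq g_q(\delta)$ for all $\delta \in \dom(g_p)$, and
\begin{enumerate}
\item[(5)] for all distinct $\delta$ and $\delta'$ in $\dom(g_p)$,
$$
C^q_\delta \cap C^q_{\delta'} \cap \Delta(\delta,\delta') =
C^p_\delta \cap C^p_{\delta'} \cap \Delta(\delta,\delta').
$$
\end{enumerate}
\end{definition}

Note that $\p \subseteq H(\lambda)$.
We refer to the clauses of this definition simply as (1)--(5).
By the \emph{union} of a family of conditions we mean the quadruple obtained by
taking unions in each coordinate, pointwise in the last one.

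\begin{lemma}\label{gap}
Suppose that $M \in \N_p$ and $y^M$ is defined in $p$.
Then $M \cap \rk(y) = \sigma_y[\h(M)]$ and
$\rk(y^M) = \min(M \setminus \rk(y))$.
Moreover, $y^M$ has the same value in every $q \le p$.
\end{lemma}

\begin{proof}
We have
$M \cap \rk(y^M) = \sigma_{y^M}[\h(M)] = \sigma_y[\h(M)] \subseteq \rk(y)$.
As $\rk(y) \le \rk(y^M) \in M$, the first two statements follow.
The values of $y^M$ in $p$ and $q$ are comparable in $q$ and have the same
rank, so they are equal.
\end{proof}

It follows that the union of a descending sequence of fewer than $\mu$
conditions is a lower bound of the sequence.
So $\p$ is ${<}\mu$-closed.

\begin{lemma}\label{top}
If $M \in \M$ and $p \in \p \cap M$, then adding $M$ to $\N_p$ gives an
extension of $p$.
\end{lemma}

\begin{proof}
Since $F_p \subseteq M$, (3) holds for $M$.
All the intervals of $p$, and the ordinals $\Delta(\delta,\delta')$ for distinct
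$\delta, \delta' \in \dom(g_p)$, lie below $\h(M)$.
This gives (4) and (5).
\end{proof}

Any node not in $F_p$ can be added to $p$ as an isolated point, and any
$\delta \in S$ not in $\dom(g_p)$ can be added with the value $\emptyset$.
Adding predecessors requires an argument.

\begin{lemma}\label{levels}
Let $x \in F_p$ and $\kappa \le \beta < \rk(x)$.
Then there is $q \le p$ in which $x$ has a predecessor of rank $\beta$.
\end{lemma}

\begin{proof}
Let $w$ be the least node such that $w \le_p x$ and $\rk(w) \ge \beta$.
We may assume that $\rk(w) > \beta$.
It suffices to extend $p$ by inserting a node $y$ immediately below $w$ with
$\beta \le \rk(y) < \rk(w)$, since repeating this step leads to rank $\beta$
after finitely many stages.

Let $\mathcal R$ be the set of $M \in \N_p$ for which $w^M$ is defined.
By Lemma \ref{gap}, $M \cap \rk(w) = \sigma_w[\h(M)]$ for all
$M \in \mathcal R$.

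First assume that no member of $\mathcal R$ meets the interval
$[\beta,\rk(w))$.
Let $j$ be the supremum of the heights of the members of $\mathcal R$.
Then $\sigma_w \res j$ maps into $\beta$.
Choose $y = (\beta,s)$, where $s$ extends $\sigma_w \res j$ and is so long that
$y$ is neither in $F_p$ nor in any member of $\N_p$.

Secondly, assume that some member of $\mathcal R$ meets $[\beta,\rk(w))$, and
let $K$ be one of least height.
Let $\gamma := \min(K \setminus \beta)$, and let $j < \h(K)$ be the supremum of
the heights of the members of $\mathcal R$ of height less than $\h(K)$.
Then $\sigma_w \res j = \sigma_{w^K} \res j$ is in $K$ and maps into $\beta$.
As $\h(K)$ has cofinality $\mu$, we can choose $y = (\gamma,s) \in K$, where $s$
extends $\sigma_w \res j$ and is so long that $y$ is neither in $F_p$ nor in any
member of $\N_p$ of height less than $\h(K)$.
If $M \in \mathcal R$ and $\h(M) \ge \h(K)$, then
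$\gamma \in \sigma_w[\h(K)] \subseteq M$, so $y \in M$ by Lemma \ref{below}.

In either case, place $y$ above all predecessors of $w$ and below all
$u \ge_p w$.
We verify (3) for a given $M \in \N_p$.
Suppose that $y \notin M$.
Then nothing has changed for the nodes of $F_p$.
If some node in $M$ is above $y$, then $M \in \mathcal R$ and $\h(M) \le j$.
The least such node is $w^M$, and $\sigma_y$, $\sigma_w$, and $\sigma_{w^M}$
agree below $\h(M)$.

Suppose that $y \in M$.
Then we are in the second case, $\h(M) \ge \h(K)$, and $\gamma \in M \cap K$.
Only the nodes $u <_p w$ need to be considered.
For such a node, $u^K$ is defined in $p$, lies below $w^K$, and has rank at
most $\gamma$ by Lemma \ref{gap}.
So $u^K <_p w$, and $u^K \in M$ by Lemma \ref{below}.
Hence $u^M$ is defined in $p$ and lies below $y$.
It is therefore still the least node in $M$ above or equal to $u$.
\end{proof}

For a generic filter $G$ on $\p$, define
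$$
{<_G} := \bigcup_{p \in G} {<_p}, \qquad
\N_G := \bigcup_{p \in G} \N_p, \qquad
C_\delta := \bigcup_{p \in G} C^p_\delta.
$$
By Lemma \ref{levels}, $(T,<_G)$ is a tree of height $\lambda$ whose level
$\gamma$ is $T_{\kappa+\gamma}$.
For $\delta \in S$, let
$$
A_\delta := \{ (\delta,e_\delta \res k) : k < \mu \}.
$$
Note that $\sigma_x = e_\delta$ for all $x \in A_\delta$.

\begin{proposition}\label{generic}
Let $G$ be a generic filter on $\p$.
\begin{enumerate}
\item[(a)] If $\delta \in S$, $i < \kappa$ has cofinality $\mu$, and
$i \notin C_\delta$, then $C_\delta \cap i$ is bounded below $i$.
\item[(b)] For distinct $\delta, \delta' \in S$, the set
$C_\delta \cap C_{\delta'} \cap \Delta(\delta,\delta')$ has size less than
$\mu$.
\item[(c)] Let $\alpha < \delta$ be in $S$.
Suppose that for every $M \in \N_G$ with $\delta \in M$, either $\alpha \in M$
or $e_\alpha \res \h(M) = e_\delta \res \h(M)$.
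Then $A_\alpha$ is connected to $A_\delta$ in $(T,<_G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given $p$ with $i \notin C^p_\delta$, the set $C^p_\delta \cap i$ is bounded
by some $a < i$, and we can extend $p$ by putting $(a,i]$ into $g_p(\delta)$.
The statement follows by genericity.

(b) Fix $p \in G$ with $\delta, \delta' \in \dom(g_p)$, and apply (5).

(c) Let $p$ be a condition such that $\N_p$ contains no counterexample to the
hypothesis.
Choose $y \in A_\alpha \setminus F_p$ and $x \in A_\delta \setminus F_p$.
Add these nodes to $p$, with $y$ below $x$ and with no other new relations.
If $M \in \N_p$ contains $x$ but not $y$, then $\delta \in M$ and
$\alpha \notin M$, so $\sigma_y \res \h(M) = \sigma_x \res \h(M)$.
Thus (3) holds.
So densely many conditions either contain a counterexample or connect
$A_\alpha$ to $A_\delta$.
\end{proof}

\section{Preservation of cofinalities}

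We prove two amalgamation results.
The first is used to preserve $\kappa$.

\begin{proposition}\label{reflect}
Let $Q^* \prec H(\chi)$ be closed under sequences of length less than $\mu$,
with $\mathfrak A, \p \in Q^*$ and $Q := Q^* \cap H(\lambda) \in \M$.
Suppose that $D \in Q^*$ is a subset of $\p$, $q \in D$, and $Q \in \N_q$.
Then $q$ is compatible with some member of $D \cap Q$.
\end{proposition}

\begin{proof}
Let $F_0 := F_q \cap Q$.
For $z \in F_0$, let
$$
L_z := \{ y \in F_q \setminus Q : y^Q = z \},
$$
which is a chain below $z$.
By Lemma \ref{gap}, for all $y \in L_z$,
\begin{equation}\tag{$*$}
\sigma_y \res \h(Q) = \sigma_z \res \h(Q)
\quad \text{and} \quad
Q \cap \rk(z) = \sigma_y[\h(Q)] \subseteq \rk(y).
\end{equation}
Fix $j < \h(Q)$ which is larger than each of the following:
the heights less than $\h(Q)$ of members of $\N_q$, the endpoints less than
$\h(Q)$ of intervals of $q$, and $\Delta(\delta,\delta')$ for distinct
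$\delta, \delta' \in \dom(g_q) \cap Q$.
Let
$$
Z := \bigcup \{ M \cap Q \cap (\lambda \cup T) :
M \in \N_q, \ \h(M) < \h(Q) \}.
$$
Then $Z \subseteq Q$, and $Z \in Q$ by Lemma \ref{trace}.

By elementarity, there are $q' \in D \cap Q$ and an isomorphism $\pi$ from
$(F_q,<_q)$ onto $(F_{q'},<_{q'})$ such that:
\begin{enumerate}
\item[(a)] $\pi$ is the identity on $F_0$, and $\pi(y) \notin Z$ for all
$y \in F_q \setminus F_0$;
\item[(b)] $\sigma_{\pi(y)} \res j = \sigma_z \res j$ whenever $y \in L_z$;
\item[(c)] $\dom(g_q) \cap Q \subseteq \dom(g_{q'})$, and no other member of
$\dom(g_{q'})$ is in $Z$;
\item[(d)] $C^{q'}_\delta \cap j = C^q_\delta \cap j$ for all
$\delta \in \dom(g_q) \cap Q$.
\end{enumerate}
Indeed, $q$ and the identity map have these properties.
After enumerating $F_q$ in length less than $\mu$, the properties can be
expressed using parameters which are in $Q^*$ by closure.
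Since $q' \in Q$, the set $F_{q'}$ and the members of $\N_{q'}$ are subsets of
$Q$.
In particular, $F_q \cap F_{q'} = F_0$.

We define a common extension $r$ of $q$ and $q'$.
Apart from its tree ordering, $r$ is the union of $q$ and $q'$.

Let $U$ be the set of $y \in F_q$ for which $y^Q$ is defined.
It is downward closed in $F_q$.
If $y, x \in U$ and $y^Q \ne x^Q$, then $y <_q x$ iff $y^Q <_q x^Q$.
In other words, $(U,<_q)$ is obtained from the tree $F_0$ by replacing each $z$
with the chain $L_z \cup \{ z \}$.
Define $<_r$ on $U \cup \pi[U]$ by instead replacing each $z$ with the chain
$$
\pi[L_z], \ \text{ followed by } L_z, \ \text{ followed by } z.
$$
By $(*)$, ranks increase along this ordering.
For $w \in F_q \setminus U$, let the $<_r$-predecessors of $w$ be its
$<_q$-predecessors, together with all members of $U \cup \pi[U]$ which lie below
one of its $<_q$-predecessors in $U$.
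Treat $F_{q'} \setminus \pi[U]$ in the same way, using $<_{q'}$ and $\pi[U]$.
Then (1) holds for $r$, and by construction:
\begin{enumerate}
\item[(i)] $<_r$ agrees with $<_q$ on $F_q$, and with $<_{q'}$ on $F_{q'}$;
\item[(ii)] if $y \in F_q \setminus F_0$ is below a member of $F_{q'}$, then
$y \in L_z$ for some $z$, and the members of $F_{q'}$ above $y$ are exactly
those which are $\ge_{q'} z$;
\item[(iii)] if $y \in F_{q'} \setminus F_0$ is below a member of $F_q$, then
$y \in \pi[L_z]$ for some $z$, and the members of $F_q$ above $y$ are exactly
those which are $\ge_q \min(L_z)$.
\end{enumerate}

To verify (3), let $M \in \N_r$, and let $y \in F_r \setminus M$ be below some
node in $M$.

\smallskip

\emph{Case 1: $M \in \N_{q'}$.}
Then $F_r \cap M \subseteq F_{q'}$.
If $y \in F_{q'}$, apply (3) for $q'$.
Otherwise $y \in L_z$ for some $z$, and by (ii) the least node in $M$ above $y$
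is $z^M$, as computed in $q'$.
Since $\h(M) < \h(Q)$, the functions $\sigma_y$, $\sigma_z$, and $\sigma_{z^M}$
agree below $\h(M)$.

\smallskip

\emph{Case 2: $M \in \N_q$ and $\h(M) < \h(Q)$.}
By (a), $F_r \cap M \subseteq F_q$.
If $y \in F_q$, apply (3) for $q$.
Otherwise $y \in \pi[L_z]$ for some $z$.
Let $u := \min(L_z)$.
By (iii), the least node in $M$ above $y$ is $u^M$, as computed in $q$.
By (b) and $(*)$, the functions $\sigma_y$, $\sigma_z$, and $\sigma_u$ agree
below $j$, and $\h(M) < j$.
So $\sigma_y$ and $\sigma_{u^M}$ agree below $\h(M)$.

\smallskip

\emph{Case 3: $M \in \N_q$ and $\h(M) \ge \h(Q)$.}
By Lemma \ref{below}, $F_{q'} \cap M$ is downward closed in $F_{q'}$.
If $y \in F_0$, it follows that all nodes in $M$ above $y$ are in $F_q$, and we
apply (3) for $q$.
Suppose that $y \in F_q \setminus F_0$.
If $x \in F_{q'} \cap M$ is above $y$, then by (ii) we have
$y <_q z \le_{q'} x$ for some $z \in F_0$, and $z \in M$.
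So $y^M$ is defined in $q$, and it is still the least node in $M$ above $y$.

The remaining possibility $y \in F_{q'} \setminus F_0$ does not occur.
For then the nodes in $M$ above $y$ are in $F_q$, so by (iii),
$y \in \pi[L_z]$ for some $z$, and $u^M$ is defined in $q$ for
$u := \min(L_z)$.
By $(*)$ and Lemma \ref{gap},
$$
\rk(y) \in Q \cap \rk(z) = \sigma_u[\h(Q)] \subseteq \sigma_u[\h(M)]
\subseteq M.
$$
Hence $y \in M$ by Lemma \ref{below}, contrary to assumption.

\smallskip

It remains to verify (4), and (5) with respect to both $q$ and $q'$.
If $\delta \in \dom(g_{q'})$, then (c), (d), and the choice of $j$ and $Z$ give
$$
C^r_\delta \cap \h(Q) = C^{q'}_\delta.
$$
The intervals of $q'$ and the ordinals $\Delta(\delta,\delta')$ for
$\delta, \delta' \in \dom(g_{q'})$ lie below $\h(Q)$.
So the requirements coming from $q'$ are met.

If $\delta \in \dom(g_q) \setminus Q$, then $C^r_\delta = C^q_\delta$.
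If $\delta \in \dom(g_q) \cap Q$, then by (d),
$$
C^r_\delta \setminus C^q_\delta \subseteq [j,\h(Q)).
$$
In the latter case $\h(Q) \in C^q_\delta$, so each interval in $g_q(\delta)$
lies either below $j$ or above $\h(Q)$.
This proves (4).
Finally, suppose that $\delta, \delta' \in \dom(g_q)$ are distinct and $i$ is in
$C^r_\delta \cap C^r_{\delta'}$ but not in $C^q_\delta \cap C^q_{\delta'}$.
Then $j \le i < \h(Q)$, so $i$ is not the height of a member of $\N_q$.
Hence $\delta$ and $\delta'$ are both in $Q$, and
$\Delta(\delta,\delta') < j \le i$.
This proves (5).
\end{proof}

For $p \in \p$, let $\supp(p)$ consist of the ranks of the nodes in $F_p$, the
members of $\dom(g_p)$, and the ordinals which belong to some member of $\N_p$.
It is a subset of $\lambda$ of size at most $\mu$.

\begin{lemma}\label{delta}
Let $S' \subseteq S$ be stationary, and let
$\langle p_\beta : \beta \in S' \rangle$ be a sequence of conditions.
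Then there are a stationary set $I \subseteq S'$, a set $R$, and an ordinal
$\xi < \kappa$ such that for all $\alpha < \beta$ in $I$:
\begin{enumerate}
\item[(a)] $\supp(p_\alpha) \cap \alpha = R$ and
$\supp(p_\alpha) \subseteq \beta$;
\item[(b)] $p_\alpha$ and $p_\beta$ are compatible;
\item[(c)] if $M \in \M$, $p_\beta, \xi \in M$, and
$M \cap \supp(p_\alpha) \subseteq R$, then $p_\alpha$ and $p_\beta$ have a
common extension $r$ with $M \in \N_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fodor's lemma and $\kappa^\mu = \kappa$, we can find $I$ and $R$ satisfying
(a) such that the following do not depend on $\beta \in I$:
the restriction of $(F_{p_\beta},<_{p_\beta})$ to the nodes with rank in $R$,
the sequence $\langle C^{p_\beta}_\delta : \delta \in R \rangle$, and an ordinal
$\xi < \kappa$ above all heights of models and all intervals of $p_\beta$.

Let $\alpha < \beta$ be in $I$, and let $r_0$ be the union of $p_\alpha$ and
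$p_\beta$.
The supports of these conditions meet in their common initial segment $R$.
So $<_{r_0}$ is a tree ordering in which $F_{p_\alpha}$ and $F_{p_\beta}$ are
downward closed.
Let $p$ be either of the two conditions.
If $N \in \N_p$, then $N \cap F_{r_0} \subseteq F_p$.
If $\delta \in \supp(p)$, then $C^{r_0}_\delta = C^p_\delta$.
It follows that $r_0$ is a condition extending both.

For (c), let $r$ be obtained by adding $M$ to $\N_{r_0}$.
Then $M \cap F_r = F_{p_\beta}$ is downward closed, so (3) holds for $M$.
As $\h(M) > \xi$, (4) holds, and $M$ is the only member of $\N_r$ of its height.
So if $\h(M) \in C^r_\delta \cap C^r_{\delta'}$ for distinct
$\delta, \delta' \in S$, then $\delta, \delta' \in M$ and
$\Delta(\delta,\delta') < \h(M)$.
This gives (5).
\end{proof}

\begin{corollary}\label{cof}
The forcing poset $\p$ preserves all cofinalities.
\end{corollary}

\begin{proof}
Since $\p$ is ${<}\mu$-closed, and is $\lambda$-c.c.\ by Lemma \ref{delta}, it
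suffices to show that a function from $\mu$ to $\kappa$ in the extension is
bounded.
Let $\dot h$ be a name for such a function and let $p \in \p$.
By Lemma \ref{many}, fix $Q^*$ as in Proposition \ref{reflect} which contains
$p$ and $\dot h$.
By Lemma \ref{top}, fix $p' \le p$ with $Q \in \N_{p'}$.
If $q \le p'$ decides $\dot h(\nu)$, where $\nu < \mu$, then by Proposition
\ref{reflect}, $q$ is compatible with a condition in $Q$ which decides
$\dot h(\nu)$.
So the value decided is less than $\h(Q)$.
Thus $p'$ forces that $\dot h$ is bounded by $\h(Q)$.
\end{proof}

\section{Ascending paths}

We now use the function $\epsilon$.
Given two sets of nodes, we can keep them unconnected by adding a model which
contains the higher set, and which has the lower set in a gap whose top has the
wrong value of $\epsilon$.

\begin{proposition}\label{nopath}
The forcing poset $\p$ forces that the generic tree has no ascending path of
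width $\mu$.
In particular, it is a $\lambda$-Aronszajn tree.
\end{proposition}

\begin{proof}
Suppose for a contradiction that $p$ forces that there is such a path, and let
$\dot B_\beta$ be a name for the term of the path which is contained in
$T_\beta$.
Let $S' := \{ \beta \in S : \epsilon(\beta) = 0 \}$.
Since $|T_\beta| = \kappa$ and $\kappa$ is preserved, for each $\beta \in S'$
we can fix $p_\beta \le p$ and a set $B_\beta \subseteq T_\beta$ of size at most
$\mu$ such that $p_\beta$ forces $\dot B_\beta \subseteq \check B_\beta$.
Fix $I$, $R$, and $\xi$ as in Lemma \ref{delta}.
Shrinking $I$ and increasing $\xi$, we may assume that $\lh(x) < \xi$ for all
$\beta \in I$ and $x \in B_\beta$.

Choose a limit point $\gamma \in S$ of $I$ with $\epsilon(\gamma) = 1$, and
choose $\beta \in I$ above $\gamma$.
Fix $M \in \M$ which contains $p_\beta$, $B_\beta$, $\gamma$, and $\xi$.
Since $\cf(\gamma) = \kappa$, there is $\alpha \in I$ with
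$\sup(M \cap \gamma) < \alpha < \gamma$.
Then $\supp(p_\alpha) \setminus R$ is contained in $[\alpha,\gamma)$, and so is
disjoint from $M$.
By Lemma \ref{delta}(c), there is $r \le p_\alpha, p_\beta$ with $M \in \N_r$.

As $r$ forces that $\dot B_\alpha$ is connected to $\dot B_\beta$, we may
extend $r$ and assume that $y <_r x$ for some $y \in B_\alpha$ and
$x \in B_\beta$.
Since $x \in M$, the node $z := y^M$ is defined in $r$, and by Lemma \ref{gap}
its rank is $\min(M \setminus \alpha) = \gamma$.
Both $\lh(y)$ and $\lh(z)$ are less than $\h(M)$.
Fix an even ordinal $\iota < \h(M)$ above them.
Then
$$
\sigma_y(\iota) = \epsilon(\alpha) = 0 \quad \text{and} \quad
\sigma_z(\iota) = \epsilon(\gamma) = 1,
$$
which contradicts (3).
\end{proof}

\section{The consistency result}

It remains to show that the generic tree cannot be specialized.
The next proposition is the reason for clause (5).

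\begin{proposition}\label{absolute}
Let $G$ be a $V$-generic filter on $\p$, and let $W$ be an outer model of
$V[G]$ in which $\mu$, $\kappa$, and $\lambda$ are regular.
Then for every stationary set $X \subseteq S$ in $W$, there are
$\alpha < \delta$ in $X$ such that $A_\alpha$ is connected to $A_\delta$.
\end{proposition}

\begin{proof}
We work in $W$.
Note that $V$ and $W$ agree about which ordinals below $\lambda$ have
cofinality $\kappa$, and about which ordinals below $\kappa$ have cofinality
$\mu$.

For each sequence $s \in ({}^{<\kappa}\lambda)^V$, let $m(s)$ be the least
$\alpha \in X$ such that $s \subseteq e_\alpha$, or $0$ if there is none.
For any $\beta < \lambda$, the set $({}^{<\kappa}\beta)^V$ has size at most
$\kappa$.
So there is a club $E \subseteq \lambda$ such that $m(s) < \delta$ whenever
$\delta \in E$ and the range of $s$ is bounded below $\delta$.

Consider $\delta \in X \cap E$.
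For each $\xi < \kappa$, $m(e_\delta \res \xi)$ is a member of $X \cap \delta$.
As $e_\delta$ maps $\kappa$ onto $\delta$, the set
$$
D_\delta := \{ i < \kappa : \cf(i) = \mu \text{ and }
m(e_\delta \res \xi) \in e_\delta[i] \text{ for all } \xi < i \}
$$
is unbounded in $\kappa$.
Observe that whether $i \in D_\delta$ depends only on $e_\delta \res i$.
Fix $j_\delta < \kappa$ such that $D_\delta \cap j_\delta$ has size $\mu$.

The sequence $e_\delta \res j_\delta$ is in $V$, and its range is bounded below
$\delta$.
By Fodor's lemma, there are distinct $\delta$ and $\delta'$ in $X \cap E$ and an
ordinal $j$ such that $j_\delta = j_{\delta'} = j$ and
$e_\delta \res j = e_{\delta'} \res j$.
Then $j \le \Delta(\delta,\delta')$ and $D_\delta \cap j = D_{\delta'} \cap j$.
By Proposition \ref{generic}(b), some $i$ in this last set is not in
$C_\delta \cap C_{\delta'}$.
By symmetry, assume that $i \notin C_\delta$.
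By Proposition \ref{generic}(a), fix $\xi < i$ such that
$C_\delta \cap i \subseteq \xi$.

Let $\alpha := m(e_\delta \res \xi)$.
Then $\alpha \in X \cap \delta$, $e_\alpha \res \xi = e_\delta \res \xi$, and
$\alpha \in e_\delta[i]$.
Suppose that $M \in \N_G$ and $\delta \in M$.
Then $\h(M) \in C_\delta$, so either $\h(M) > i$ or $\h(M) < \xi$.
In the first case, $\alpha \in e_\delta[\h(M)] \subseteq M$.
In the second case, $e_\alpha \res \h(M) = e_\delta \res \h(M)$.
By Proposition \ref{generic}(c), $A_\alpha$ is connected to $A_\delta$.
\end{proof}

\begin{thm}\label{main}
Let $\mu$ be an infinite regular cardinal and $\kappa = \mu^+$.
Assume $\mu^{<\mu} = \mu$, $2^\mu = \kappa$, and $\square_\kappa$.
Then there is a ${<}\mu$-closed, $\kappa^+$-c.c.\ forcing poset which preserves
all cofinalities and adds a $\kappa^+$-Aronszajn tree $T$ such that:
\begin{enumerate}
\item $T$ has no ascending path of width less than $\kappa$;
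\item $T$ is not special in any outer model of the generic extension in which
$\mu$, $\kappa$, and $\lambda = (\kappa^+)^V$ are regular.
\end{enumerate}
\end{thm}

\begin{proof}
Force with $\p$.
Cofinalities are preserved by Corollary \ref{cof}, and the first statement is
Proposition \ref{nopath}.
If the tree were special in an outer model as described, then Lemma
\ref{special}, applied there to $\langle A_\delta : \delta \in S \rangle$, would
contradict Proposition \ref{absolute}.
\end{proof}

The hypotheses of the theorem hold in $L$ for every regular $\mu$.
By L\"ucke's theorem, $2^\mu > \kappa$ in the extension.
If the ground model satisfies GCH, then $\p$ has size $\lambda$ and a nice name
argument gives $2^\mu = \kappa^+$.
So the characterization of specializable trees can already fail when
$\kappa^{<\kappa} = \kappa^+$.

\begin{corollary}
If ZFC is consistent, then so is Martin's axiom, with $2^\omega = \omega_2$ or
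arbitrarily large, together with the existence of an $\omega_2$-Aronszajn tree
which has no ascending path of countable width and is not special in any outer
model with the same $\omega_1$ and $\omega_2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} over $L$ with $\mu = \omega$, and then force Martin's
axiom by the usual c.c.c.\ iteration.
The second conclusion of the theorem passes to this extension.
Suppose that the iteration adds an ascending path of countable width.
By the c.c.c., in the intermediate model there is a sequence of countable
subsets of the levels of $T$ which covers the path term by term.
This sequence is itself an ascending path, contradicting the first conclusion.
\end{proof}

Our construction requires $\kappa$ to be the successor of a regular cardinal.
We do not know whether there can be a counterexample of height $\kappa^+$ when
$\kappa$ is weakly inaccessible or the successor of a singular cardinal.

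\end{document}
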